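# One Weitzenböck formula for the Schwarz lemmas of $\bar\partial_b$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the four main theorems of Huang and Liu on $\bar\partial_b$-harmonic maps from complete pseudo-Hermitian manifolds. The main step is to apply the ordinary Riemannian Weitzenböck formula to the horizontal part of the differential. The resulting identity gives the horizontal Schwarz lemma for maps of bounded dilatation, with a smaller constant and three fewer hypotheses. After rescaling the contact form, it gives the Schwarz lemma for CR maps. Integrated against a Green function, it gives the equality case and the stability estimate together. The foliation theorem follows from one Siu–Sampson current.

## 1. Introduction

### Setting

Let $(M^{2m+1},H,J,\theta)$ be a connected strictly pseudoconvex pseudo-Hermitian manifold with Reeb field $\xi$ and Webster metric $g$. We normalize by $J\xi=0$ and $d\theta(X,Y)=2\langle JX,Y\rangle$. **Throughout, $g$ is complete.** The Tanaka–Webster connection $\nabla$ preserves $g,J,\xi$ and has torsion
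$$T^\nabla(X,Y)=d\theta(X,Y)\xi+\theta(X)AY-\theta(Y)AX .$$
Here $A$ is symmetric, $A\xi=0$ and $AJ=-JA$. The manifold is Sasakian if $A=0$. The Levi-Civita connection is $D$, and $\Delta$ is the Laplace–Beltrami operator.

We use orthonormal frames $e_0=\xi,e_1,\dots,e_{2m}$ with $e_{m+j}=Je_j$, and put $Z_j=(e_j-iJe_j)/\sqrt2$. The index ranges are $0\le\mu,\nu\le2m$, $1\le a\le2m$ and $1\le j,k\le m$. Curvature is $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. The Tanaka–Webster Ricci tensor acts on $H^{1,0}$ as $\sum_jR^\nabla(Z_j,\bar Z_j)$, so on $H$
$$\operatorname{Ric}^{TW}=\tfrac12J\sum_aR^\nabla(e_a,Je_a).$$
Norms are Hilbert–Schmidt unless marked otherwise. The constants satisfy $K,K_g,L,a_0\ge0$ and $\kappa>0$.

For a smooth map $f$ from $M$ to a Kähler manifold $(N,h,J_N)$ put
$$V=df(\xi),\qquad \psi=df-\theta\otimes V .$$
Thus $\psi$ is the horizontal differential. The map is *foliated* if $V=0$, and *CR* if $\psi J=J_N\psi$. It is *$\bar\partial_b$-harmonic* if it is critical for $\int(|\bar\partial_bf|^2+\frac14|V|^2)$ under compactly supported variations. Equivalently (see §2), its tension field satisfies
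$$\tau(f)=2mJ_NV. \tag{1}$$

For a CR map, let $P$ be the Hermitian endomorphism of $H^{1,0}$ induced by $\psi^*\psi$, and put $u=\operatorname{tr}P=\frac12|\psi|^2$. The rank of such a map means the complex rank of $P$.

A linear map has *dilatation at most $\Lambda$* if its squared singular values $\lambda_1\ge\lambda_2\ge\cdots$ satisfy $\lambda_1\le\Lambda^2(\lambda_2+\lambda_3+\cdots)$. We write $\mathbb{CH}^n_\kappa$ for complex hyperbolic space of holomorphic sectional curvature $-2\kappa$.

### The theorems

**Theorem A.** *Assume $\operatorname{Ric}^g\ge-K_g$, $|D\xi|_{\rm op}\le L$ and $\operatorname{Sec}_N\le-\kappa$. Let $f$ be $\bar\partial_b$-harmonic.*

*(i) If $df$ has dilatation at most $\Lambda$, then*
$$|df|^2\le(1+\Lambda^2)(K_g+m^2+2mL)/\kappa .$$

*(ii) If $\psi$ has dilatation at most $\Lambda_H$, then*
$$|\psi|^2\le(1+\Lambda_H^2)(K_g+m^2+4mL+2L^2)/\kappa .$$

**Theorem B.** *Assume that $\operatorname{Ric}^{TW}\ge-K$, $|A|_{\rm op}\le a_0$, $\nabla A$ is bounded, and $\operatorname{Bisec}_N\le-\kappa$. Let $f$ be a CR $\bar\partial_b$-harmonic map of rank at most $d$, where $1\le d\le\min\{m,\dim_{\mathbb C}N\}$. Then*
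$$u\le\frac{K+2(m+2)a_0}{\kappa+\rho/d},\qquad |V|^2\le\frac{2a_0^2}{\kappa},$$
*where one may take*

- *$\rho=0$ always;*
- *$\rho=\kappa^2/(k_{\rm h}-\kappa)$ if $\dim_{\mathbb C}N\ge2$ and $\operatorname{HSC}_N\ge-k_{\rm h}$;*
- *$\rho=\kappa$ if $N=\mathbb{CH}^n_\kappa$.*

*The bound for $u$ is strict if $a_0>0$. If $M$ is Sasakian, then $f$ is foliated and descends to holomorphic maps on the local Kähler quotients of the Reeb foliation.*

**Theorem C.** *Let $M$ be Sasakian with $\operatorname{Ric}^{TW}\ge-K$ and $K>0$. Consider the CR $\bar\partial_b$-harmonic maps $M\to\mathbb{CH}^n_\kappa$ of rank at most $d$, where $1\le d\le\min\{m,n\}$. Put $C_d=dK/((d+1)\kappa)$ and fix $x_0\in M$.*

*(i) If $u(x_0)=C_d$, then $u\equiv C_d$ and $\psi$ is $\nabla$-parallel of complex rank $d$. Every local Kähler quotient splits locally as $S\times S'$, with $\dim_{\mathbb C}S=d$ and $\operatorname{HSC}_S=-2K/(d+1)$. The induced map is constant along $S'$. On $S$ it is a totally geodesic holomorphic homothety with pull-back metric $Kg_S/((d+1)\kappa)$.*

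*(ii) For each $R>0$ there is $c_R$, depending only on the geometry of $B_{4R}(x_0)$ and on $K,\kappa,d$, such that every map in the class satisfies*
$$\int_{B_R(x_0)}\Big(|\nabla P|^2+\big|P^2-\tfrac udP\big|^2\Big)\le c_R\,\big(C_d-u(x_0)\big).$$

*(iii) Every sequence in the class with $u_\nu(x_0)\to C_d$ has, after composition with holomorphic isometries of the target, a subsequence converging in $C^\infty_{\rm loc}$ to a map attaining equality.*

**Theorem D.** *Let $M$ be Sasakian with $m\ge2$ and $\operatorname{Ric}^g\ge-K_g$. Suppose that $\operatorname{Vol}B_R(o)\le CR^2\log R\log\log R$ for large $R$. Let $N$ be strongly seminegative with $\operatorname{Sec}_N\le-\kappa$. Then every $\bar\partial_b$-harmonic map of bounded dilatation is foliated, $\bar\partial_b$-pluriharmonic and harmonic.*

Strong seminegativity and pluriharmonicity are recalled in §6.

### Previous work

Theorems A–D are due to Huang and Liu [HL], with a weaker form of A(ii). They extend the Schwarz lemmas of Yau [Y2], Royden [R] and Shen [Sh], and the estimate of Chong–Dong–Ren–Yu [CDRY] for foliated CR maps. Dong, Liu and Zhao [DLZ] introduced $\bar\partial_b$-harmonic maps and proved foliation and pluriharmonicity on compact Sasakian sources. For Kähler sources, the equality case is treated by Chen–Nie [CN] and Chen–Liu–Nie [CLN]. I know of no proofs of Theorems A–D other than those in [HL].

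### What is new

The horizontal estimates in A, B and C all come from one identity, Proposition 3. The table compares the two proofs.

| Result | Proof in [HL] | Proof here |
|---|---|---|
| A(ii) | Difference of two Bochner formulas, estimates for its torsion error terms, and a threshold maximum principle | Proposition 3, in which those error terms do not occur |
| B | A separate CR Bochner calculation, the operators $\Delta_b+t\xi^2$, a sub-Laplacian comparison theorem, a Reeb Hessian comparison theorem, and anisotropic localization | Proposition 3 and a rescaling of $\theta$ |
| C(i), (ii) | Strong maximum principle, cutoff estimates, and the weak Harnack inequality along a tree of balls | One application of Green's formula |
| C(iii) | $L^p$ and Schauder bootstrapping | Montel's theorem |
| D | Two Siu-type currents, followed by a contact current and a second integration | One current and one integration |

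Theorem A(ii) is also stronger than its counterpart in [HL]. There one assumes in addition a bound $T$ for $|A|$, and bounds $z_0,z_1$ for the vertical and horizontal parts of $\Delta\xi+\operatorname{Ric}^g\xi$. The conclusion there is
$$|\psi|^2\le\frac{1+\Lambda_H^2}{\kappa}\max\Big\{2(K_g+z_0+2T^2),\ \frac{a+\sqrt{a^2+2z_1^2}}2\Big\},$$
with $a=K_g+3L^2+2mL+4m^2$. This follows from A(ii), because the maximum is at least $a$ and
$$a-(K_g+m^2+4mL+2L^2)=(L-m)^2+2m^2>0 .$$

I retain four short ingredients from [HL] and reprove them below:

- the proof of A(i), which follows Shen's method;
- the averaging argument that produces $\rho$;
- convexity along Reeb orbits;
- the idea of adding the gradient of $|V|^2$ to a Siu-type current.

No result of [HL] is assumed.

## 2. Standard facts

### The two connections

Put $B=J+A$. For any $X$ and any horizontal field $Y$,
$$D_X\xi=BX,\qquad D_XY=\nabla_XY+\theta(X)JY-\langle BX,Y\rangle\xi . \tag{2}$$
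Indeed, these formulas define a metric connection without torsion.

On forms with values in $f^*TN$, both $D$ and $\nabla$ are coupled to the pull-back connection, and $d$ is the exterior covariant derivative. We write $\operatorname{div}\beta=\sum_\mu(D_{e_\mu}\beta)(e_\mu,\dots)$. A prime denotes $\nabla_\xi$.

By (2), $D_\xi\xi=0$ and $\operatorname{div}\xi=0$, and the divergence of a one-form or vector field may be computed with either connection. Also $\sum_\mu(D_{e_\mu}J)e_\mu=-\sum_a\langle Be_a,Je_a\rangle\xi=-2m\xi$, that is,
$$\operatorname{div}d\theta=-4m\,\theta . \tag{3}$$

This gives equation (1), due to [DLZ]. The energy density equals $\frac14|df|^2-\frac14\langle f^*\omega_N,d\theta\rangle$, where $\omega_N=h(J_N\cdot,\cdot)$ and the forms $e^\mu\wedge e^\nu$, $\mu<\nu$, are orthonormal. Under a variation field $Y$, the form $f^*\omega_N$ varies by $d\langle J_NY,df\rangle$. By (3), the first variation is therefore $-\frac12\int\langle Y,\tau(f)-2mJ_NV\rangle$.

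The next formula is well known; see [DT] or the appendix of [W]. We derive it in our normalization.

**Lemma 1.** *For horizontal $X$,*
$$(\operatorname{Ric}^gX)_H=\operatorname{Ric}^{TW}X-2X-(2mJA+A')X .$$
*If $\operatorname{Ric}^{TW}$ is bounded below and $A,\nabla A$ are bounded, then $\operatorname{Ric}^g$ is bounded below.*

*Proof.* By (2), $D$ induces on $H$ the connection $\nabla+\theta\otimes J$, whose curvature is $R^\nabla+d\theta\otimes J$. The Gauss equation for $H\subset TM$ gives
$$\sum_a\big(R^g(X,e_a)e_a\big)_H=\sum_aR^\nabla(X,e_a)e_a-2X+B^2X .$$
From $R^g(X,Y)\xi=(D_XB)Y-(D_YB)X$ and $D_\xi B=A'+2JA$ we get
$$R^g(X,\xi)\xi=-B^2X-(A'+2JA)X .$$
For horizontal vectors, the first Bianchi identity of $\nabla$ reads
$$\sum_{\rm cyclic}R^\nabla(X,Y)Z=\sum_{\rm cyclic}d\theta(X,Y)AZ. \tag{4}$$
Apply it to $(e_a,Je_a,X)$, sum over $a$, and multiply by $J/2$. This gives
$$\sum_aR^\nabla(X,e_a)e_a=\operatorname{Ric}^{TW}X-2(m-1)JAX,$$
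and the formula follows. The remaining components $\operatorname{Ric}^g(\cdot,\xi)$ are traces of $DB$, which is bounded by (2) when $A$ and $\nabla A$ are. ∎

### The Weitzenböck formula

For a linear map $F:T_xM\to T_yN$ and $Y\in T_yN$ put
$$Q(F,Y)=-\sum_\mu\langle R^N(Fe_\mu,Y)Y,Fe_\mu\rangle,\qquad Q(F)=\sum_\nu Q(F,Fe_\nu).$$
Suppose that $\operatorname{Sec}_N\le-\kappa$ and $F$ has dilatation at most $\Lambda$. Then $|F|^2-\lambda_1\ge|F|^2/(1+\Lambda^2)$, so
$$Q(F,Y)\ge\kappa\big(|F|^2|Y|^2-|F^*Y|^2\big)\ge\frac{\kappa|F|^2|Y|^2}{1+\Lambda^2},\qquad Q(F)\ge\frac{\kappa|F|^4}{1+\Lambda^2}. \tag{5}$$

The classical Weitzenböck formula [EL] for a one-form $\beta$ with values in $f^*TN$ is
$$\begin{aligned}\tfrac12\Delta|\beta|^2={}&|D\beta|^2+\langle\operatorname{div}d\beta+d\operatorname{div}\beta,\beta\rangle+\langle\beta\operatorname{Ric}^g,\beta\rangle\\&-\sum_{\mu,\nu}\langle R^N(df\,e_\mu,df\,e_\nu)\beta e_\nu,\beta e_\mu\rangle .\end{aligned}\tag{6}$$
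For $\beta=df$ and for $\beta=\psi$, the second line is $Q(\beta)$.

### The maximum principle

**Lemma 2** (Cheng–Yau [CY]). *On a complete Riemannian manifold with Ricci curvature bounded below, let $w\ge0$ be smooth with $\Delta w\ge c\,w(w-C)$, where $c>0$ and $C\ge0$. Then $w\le C$.*

*Proof.* Put $y=(1+w)^{-1/2}$. The Omori–Yau principle [Y1] gives a sequence of points along which $y\to\inf y$, $|dy|\to0$ and $\liminf\Delta y\ge0$. Along it $w\to\sup w$, and
$$\frac{c\,w(w-C)}{(1+w)^2}\le y^4\Delta w=6|dy|^2-2y\Delta y\le o(1).$$
Hence $\sup w\le C$. ∎

## 3. The identity, and Theorem A

Let $W$ be the horizontal part of $DV$, so that $W(X)=D_XV$ for $X\in H$ and $W(\xi)=0$. Write $|\nabla_H\psi|^2=\sum_a|\nabla_{e_a}\psi|^2$.

**Proposition 3.** *Let $f$ be $\bar\partial_b$-harmonic and put $\Theta=2\psi B+mJ_N\psi$. Then*
$$\begin{aligned}\tfrac12\Delta|\psi|^2={}&|\nabla_H\psi|^2+|W-\Theta|^2-|\Theta|^2+2|\psi B|^2\\&+\langle\psi\operatorname{Ric}^g,\psi\rangle+Q(\psi)+Q(\psi,V).\end{aligned}\tag{7}$$

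*Proof.* We apply (6) to $\psi=df-\theta\otimes V$. Since $d(df)=0$,
$$\begin{aligned}d\psi(X,Y)&=\theta(X)D_YV-\theta(Y)D_XV-d\theta(X,Y)V,\\ \operatorname{div}\psi&=\tau(f)-D_\xi V .\end{aligned}\tag{8}$$
Let $Y$ be horizontal. We have $(D_X\theta)(Y)=\langle BX,Y\rangle$, and $(\operatorname{div}d\theta)(Y)=0$ by (3). Differentiating (8) term by term and using (1),
$$\begin{aligned}(\operatorname{div}d\psi)(Y)&=D^2_{\xi,Y}V-W(B^*Y)+2W(JY),\\ (d\operatorname{div}\psi)(Y)&=2mJ_NW(Y)-D^2_{Y,\xi}V-W(BY).\end{aligned}$$
Since $B-2J=B^*$, the sum is $R^N(V,\psi Y)V+2mJ_NW(Y)-2W(B^*Y)$. Therefore
$$\langle\operatorname{div}d\psi+d\operatorname{div}\psi,\psi\rangle=Q(\psi,V)-2\langle W,\psi B+mJ_N\psi\rangle .$$

For horizontal $X,Y$, formula (2) gives
$$(D_X\psi)Y=(\nabla_X\psi)Y,\qquad (D_X\psi)\xi=-\psi BX,\qquad (D_\xi\psi)\xi=0 .$$
Moreover $(D_\xi\psi)X=d\psi(\xi,X)+(D_X\psi)\xi=(W-\psi B)X$. Thus
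$$|D\psi|^2=|\nabla_H\psi|^2+|\psi B|^2+|W-\psi B|^2 .$$
Insert both expressions in (6) and complete the square in $W$. ∎

**Proof of A(ii).** We have
$$|\Theta|^2-2|\psi B|^2=2|\psi B|^2+4m\langle\psi B,J_N\psi\rangle+m^2|\psi|^2\le(2L^2+4mL+m^2)|\psi|^2 .$$
So (7) and (5) give
$$\tfrac12\Delta|\psi|^2\ge\frac{\kappa|\psi|^4}{1+\Lambda_H^2}-(K_g+m^2+4mL+2L^2)|\psi|^2 .$$
Apply Lemma 2. ∎

**Proof of A(i).** Take $\beta=df$ in (6). Its second term is $2m\langle J_NDV,df\rangle$, and $|DV|\le|Ddf|+L|df|$. Since $2m|Ddf||df|\le|Ddf|^2+m^2|df|^2$, inequality (5) gives
$$\tfrac12\Delta|df|^2\ge\frac{\kappa|df|^4}{1+\Lambda^2}-(K_g+m^2+2mL)|df|^2 .$$
Apply Lemma 2. ∎

## 4. Proof of Theorem B

### Step 1. The curvature terms

In each of the three cases, $\operatorname{HSC}_N\le-\kappa-\rho$. Only the second case needs an argument.

Let $p,q\in T^{1,0}N$ be orthonormal. The mean of $R^N(p+zq,\overline{p+zq},p-zq,\overline{p-zq})$ over the circle $|z|^2=s$ is $\operatorname{HSC}(p)+s^2\operatorname{HSC}(q)$, because the four terms in $|z|^2$ cancel by the Kähler symmetries. Hence
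$$-k_{\rm h}\le\operatorname{HSC}(p)\le k_{\rm h}s^2-\kappa(1+s)^2 .$$
Taking $s=1$ shows $k_{\rm h}\ge2\kappa$. Taking $s=\kappa/(k_{\rm h}-\kappa)$ then gives the claim.

Choose the frame so that the $Z_j$ diagonalize $P$, with eigenvalues $\lambda_j=|\psi e_j|^2$ that vanish for $j>d$. Since $\psi Je_j=J_N\psi e_j$, the number $-Q(\psi,Y)$ is the sum over $j$ of the unnormalized bisectional curvatures of the pairs $(\psi e_j,Y)$. With $\alpha=\kappa+\rho/d$ we obtain
$$\begin{aligned}Q(\psi,V)&\ge\kappa u|V|^2,\\ Q(\psi)&\ge2\kappa u^2+2\rho\sum_j\lambda_j^2=2\alpha u^2+2\rho\sum_{j\le d}\Big(\lambda_j-\frac ud\Big)^2 .\end{aligned}\tag{9}$$

### Step 2. The identity for CR maps

For any CR map, the $\nabla$-derivatives of $\psi$ are complex linear. So (8) gives
$$J_N\operatorname{div}\psi=\sum_a(\nabla_{e_a}\psi)Je_a=\tfrac12\sum_ad\psi(e_a,Je_a)=-2mV,$$
and hence $\tau(f)=2mJ_NV+V'$. Thus *a CR map is $\bar\partial_b$-harmonic if and only if $V'=0$.*

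If a one-form $\beta$ vanishes on $\xi$, the torsion formula gives $d\beta(\xi,\cdot)=\beta'+\beta A$. For $\beta=\psi$ this reads
$$W=\psi'+\psi A . \tag{10}$$
Here $\psi'$ is complex linear and $\psi A$ is antilinear. Linear and antilinear maps are orthogonal. Since $\psi B=J_N\psi+\psi A$ and $\Theta=(m+2)J_N\psi+2\psi A$, we find
$$\begin{aligned}|W-\Theta|^2&=|\psi'-(m+2)J_N\psi|^2+|\psi A|^2,\\ |\Theta|^2-2|\psi B|^2&=\big((m+2)^2-2\big)|\psi|^2+2|\psi A|^2 .\end{aligned}$$
The map $\psi(2mJA+A')$ is also antilinear, so Lemma 1 gives $\langle\psi\operatorname{Ric}^g,\psi\rangle\ge-(K+2)|\psi|^2$.

Insert these facts and (9) in (7), and use $|\psi|^2=2u$ and $|\psi A|^2\le2a_0^2u$:
$$\begin{aligned}\Delta u\ge{}&2\alpha u^2-2\big(K+(m+2)^2+a_0^2\big)u\\&+|\psi'-(m+2)J_N\psi|^2+\kappa u|V|^2+\mathcal D,\end{aligned}\tag{11}$$
where
$$\mathcal D=|\nabla_H\psi|^2+2\rho\sum_{j\le d}\Big(\lambda_j-\frac ud\Big)^2\ge0 .$$

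### Step 3. The bound for $u$

Put $C=(K+2(m+2)a_0)/\alpha$. It suffices to prove $u<C$ when $a_0>0$. Indeed, $a_0$ is only an upper bound for the torsion, so the case $a_0=0$ follows by letting $a_0\downarrow0$.

Replace $\theta$ by $c\theta$ for a constant $c>0$. This is Tanno's $D$-homothety [T]. The connection $\nabla$ is unchanged, the Levi metric is multiplied by $c$, and $\xi$ and $A$ are divided by $c$. Completeness, boundedness of $\nabla A$, the CR condition and the equation $V'=0$ all persist. The three quantities $u,K,a_0$ are each divided by $c$, so the claim $u<C$ is unchanged.

*We may therefore assume $a_0=m+2$.* Then $(m+2)^2+a_0^2=2(m+2)a_0$, and (11) becomes
$$\Delta u\ge2\alpha u(u-C)+|\psi'-(m+2)J_N\psi|^2+\kappa u|V|^2 .$$
Lemmas 1 and 2 give $u\le C$.

Suppose $u=C$ at some point. The strong maximum principle, applied to $(\Delta-2\alpha u)(C-u)\le0$, gives $u\equiv C>0$. Then $V\equiv0$ and $\psi'=(m+2)J_N\psi\ne0$. But $V\equiv0$ gives $W=0$, whose complex linear part is $\psi'$ by (10). This contradiction proves $u<C$.

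### Step 4. The bound for $V$

We return to the original contact form. Since $V'=0$, the function $|V|$ is constant on Reeb orbits. Also $W=DV$, so $dW(\xi,X)=R^N(V,\psi X)V$ for $X\in H$. On the other hand, (10) gives
$$dW(\xi,\cdot)=W'+WA=\psi''+\psi A^2+(2\psi'A+\psi A').$$
The term in parentheses is antilinear. Pairing with $\psi$ gives $\langle\psi'',\psi\rangle=Q(\psi,V)-|\psi A|^2$. Hence
$$\xi^2u=|\psi'|^2+\langle\psi'',\psi\rangle\ge\big(\kappa|V|^2-2a_0^2\big)u .$$

The open set $O=\{\kappa|V|^2>2a_0^2\}$ is a union of Reeb orbits, and these are complete because $|\xi|=1$. Along each of them $u$ is convex and bounded, hence constant. The inequality then forces $u=0$. So $\psi=0$ on $O$, and (8) gives $2V=-d\psi(e_1,Je_1)=0$ there. Thus $O$ is empty.

If $M$ is Sasakian, take $a_0=0$ to get $V=0$. On a Sasakian manifold, $g|_H$, $J$ and $\nabla|_H$ descend to a Kähler structure and its Levi-Civita connection on each local leaf space [BG]. Since $V=0$ the map descends, and since $\psi J=J_N\psi$ the induced map is holomorphic. ∎

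## 5. Proof of Theorem C

Here $a_0=0$, $\rho=\kappa$ and $C_d=K/\alpha$. By Theorem B, $w=C_d-u\ge0$ and $V=0$. So $\psi'=0$ by (10), and the two terms containing $m+2$ in (11) cancel. What remains is $-\Delta w\ge\mathcal D-2\alpha uw$. As $\alpha u\le K$,
$$(2K-\Delta)w\ge\mathcal D .$$

Choose a connected open set $\Omega$ with smooth, possibly empty, boundary such that $\overline{B_R(x_0)}\subset\Omega\Subset B_{4R}(x_0)$. Let $\Gamma$ be the Dirichlet Green function of $2K-\Delta$ on $\Omega$ with pole $x_0$. It exists because $K>0$. It is positive in $\Omega$, and its outward normal derivative is nonpositive. The number $\gamma_R=\inf_{B_R(x_0)}\Gamma>0$ depends only on $K$ and the geometry of $B_{4R}(x_0)$. Green's formula gives
$$w(x_0)=\int_\Omega\Gamma\,(2K-\Delta)w-\int_{\partial\Omega}w\,\partial_n\Gamma\ \ge\ \gamma_R\int_{B_R(x_0)}\mathcal D . \tag{12}$$

**(i)** If $w(x_0)=0$, then (12) for all $R$ gives $\mathcal D\equiv0$. So $\nabla\psi=0$, $u\equiv C_d$, and $\lambda_1=\dots=\lambda_d=\lambda$, where $\lambda=K/((d+1)\kappa)$.

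On a local Kähler quotient, the induced map therefore has parallel differential. Its kernel and the orthogonal complement are parallel complex distributions, so the local de Rham theorem gives the splitting $S\times S'$. On $S$ the map is a totally geodesic holomorphic immersion with pull-back metric $\lambda g_S$. By the Gauss equation, $\operatorname{HSC}_S=-2\kappa\lambda=-2K/(d+1)$.

**(ii)** Since $\psi'=0$ and $\lambda_j\le C_d$,
$$|\nabla P|^2\le4|\psi|_{\rm op}^2|\nabla\psi|^2\le4C_d\mathcal D,\qquad \Big|P^2-\frac udP\Big|^2=\sum_{j\le d}\lambda_j^2\Big(\lambda_j-\frac ud\Big)^2\le\frac{C_d^2}{2\kappa}\mathcal D .$$
So (12) gives the estimate with $c_R=\big(4C_d+C_d^2/(2\kappa)\big)/\gamma_R$.

**(iii)** Realize the target as the unit ball of $\mathbb C^n$, and compose with holomorphic isometries so that $f_\nu(x_0)=0$. Since $|df_\nu|^2=2u_\nu\le2C_d$, each compact subset of $M$ is mapped into a fixed compact subset of the ball.

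On every local Kähler quotient, the $f_\nu$ are uniformly bounded holomorphic maps. Montel's theorem and a diagonal argument give a subsequence converging in $C^\infty_{\rm loc}$. The limit is CR and $\bar\partial_b$-harmonic, has rank at most $d$, and satisfies $u(x_0)=C_d$. So (i) applies to it. ∎

## 6. Proof of Theorem D

Extend $h$ and $R^N$ complex multilinearly. Strong seminegativity [Si] means that
$$R_{\alpha\bar\beta\gamma\bar\delta}\,\zeta^{\alpha\bar\beta}\,\overline{\zeta^{\delta\bar\gamma}}\le0\quad\text{for all }\zeta=p_1\otimes\bar q_2-p_2\otimes\bar q_1,$$
where $p_1,p_2,q_1,q_2\in T^{1,0}N$. Put $X=p_1+\bar q_1$ and $Y=p_2+\bar q_2$. Kähler curvature has type $(1,1)$ in each pair of arguments, so the condition says exactly that
$$\langle R^N(X,Y)\bar Y,\bar X\rangle\le0\qquad(X,Y\in TN\otimes\mathbb C). \tag{13}$$

Write $F_j=df(Z_j)$ and $F_{\bar j}=df(\bar Z_j)$. Further indices denote successive $\nabla$-derivatives, for example $F_{\bar jk}=(\nabla_{Z_k}df)(\bar Z_j)$. A foliated map is *$\bar\partial_b$-pluriharmonic* if $F_{j\bar k}=F_{\bar kj}=0$ for all $j,k$.

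### The current

We have $T^\nabla(Z_j,\bar Z_k)=2i\delta_{jk}\xi$ and $T^\nabla(Z_j,Z_k)=0$. Since $A=0$, the $(0,1)$-part of (4) gives $R^\nabla(Z_j,Z_k)\bar Z_j=0$. Commuting derivatives therefore gives
$$F_{j\bar k}=F_{\bar kj}+2i\delta_{jk}V,\qquad F_{\bar jkj}-F_{\bar jjk}=R^N(F_j,F_k)F_{\bar j}. \tag{14}$$

Put $\sigma=\sum_jF_{\bar jj}$, and let $\Phi_{jk}=F_{\bar jk}-\delta_{jk}\sigma/m$ be the trace-free part. By (14), $\Phi_{kj}=\overline{\Phi_{jk}}$ and $\bar\sigma=\sigma+2imV$. Also $\sigma+\bar\sigma+V'=\tau(f)$. So (1) yields
$$2\sigma=(2mJ_NV-V')-2imV,\qquad 4\operatorname{Re}\langle\sigma,\sigma\rangle=|V'|^2-4m\langle J_NV,V'\rangle . \tag{15}$$

Following the method of Siu and Sampson [Si, Sa] (compare [GL] for functions on CR manifolds), define the frame-independent vector field
$$\mathcal X=\operatorname{Re}\sum_{j,k}\langle F_{\bar jk}-\delta_{jk}\sigma,\ F_{\bar k}\rangle Z_j .$$
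By (14) and (13),
$$\begin{aligned}\operatorname{div}\mathcal X&=\operatorname{Re}\sum_{j,k}\Big(\langle R^N(F_j,F_k)F_{\bar j},F_{\bar k}\rangle+\langle F_{\bar jk}-\delta_{jk}\sigma,F_{\bar kj}\rangle\Big)\\&\ge|\Phi|^2-\frac{m-1}m\operatorname{Re}\langle\sigma,\sigma\rangle .\end{aligned}\tag{16}$$

The Reeb flow $\phi_s$ is isometric, so $\tau(f\circ\phi_s)=\tau(f)\circ\phi_s$. Differentiating at $s=0$ with the usual linearization of the tension field [EL] gives
$$\operatorname{tr}D^2V+\sum_\mu R^N(V,df\,e_\mu)df\,e_\mu=2mJ_NV' .$$
Hence
$$\Delta|V|^2=2|DV|^2-4m\langle J_NV,V'\rangle+2Q(df,V). \tag{17}$$

Put $\mathcal Y=\operatorname{grad}|V|^2+\frac{4m}{m-1}\mathcal X$. When (15)–(17) are combined, the terms $\langle J_NV,V'\rangle$ cancel. Let $\Lambda$ bound the dilatation of $df$. Using $|V'|\le|DV|$ and (5), we obtain
$$\operatorname{div}\mathcal Y\ \ge\ I:=|DV|^2+|\Phi|^2+\frac{\kappa}{1+\Lambda^2}|df|^2|V|^2 .$$
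By Theorem A(i) with $L=1$, $|df|$ is bounded. So the definition of $\mathcal Y$ and (15) give constants $c_1,c_2$ with
$$|\mathcal Y|^2\le c_1|df|^2\big(|DV|^2+|\Phi|^2+|V|^2\big)\le c_2I .$$

### Integration

For a compactly supported Lipschitz function $\chi$ we have $\int\chi^2I\le-2\int\chi\,d\chi(\mathcal Y)$. The Cauchy–Schwarz inequality gives
$$\int\chi^2I\le4c_2\int|d\chi|^2 .$$

Let $r=\operatorname{dist}(o,\cdot)$ and $\ell=\log\log\log\max\{r,16\}$, and take $\chi_t=(1-\ell/t)_+$ for large $t$. By the volume hypothesis, the annulus $2^s\le r<2^{s+1}$, $s=4,5,\dots$, contributes $O\big(t^{-2}/(s\log s)\big)$ to $\int|d\chi_t|^2$. Only the annuli with $\log\log s\le t+O(1)$ contribute. Therefore $\int|d\chi_t|^2=O(1/t)$.

Since $\chi_t\uparrow1$ as $t\to\infty$, we conclude that $I\equiv0$. As $|V|\le|df|$, this gives $V=0$ and $\Phi=0$. Then $\sigma=0$ by (15), so $F_{\bar kj}=F_{j\bar k}=0$ by (14). Finally $\tau(f)=0$ by (1). ∎
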